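\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FQ}{\mathrm{FQ}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\tp}{\mathrm{tp}}

\newtheorem{thmIntro}{Theorem}
\newtheorem{lemIntro}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Free quandles of rank at least two\\ are elementarily equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Tarski's problem for quandles: the free quandles of rank at least two have a common first order theory, which is decidable and stable. We also determine all links whose fundamental quandle is a model of this theory. Besides the unlinks there is exactly one infinite family.
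\end{abstract}

\section{Introduction}

Tarski asked whether first order logic can detect the rank of a nonabelian free group, and whether the theory of such a group is decidable. The rank is not detected \cite{Sela6,KM}, and the theory is decidable \cite{KM}. Both questions make sense in any variety of algebras, but the behaviour of groups is far from typical. Finite rank is detected in free abelian groups, in free monoids, and in free associative algebras \cite{KMalg}.

We answer the two questions for {\em quandles}, the algebras introduced by Joyce \cite{Joyce} and Matveev \cite{Matveev} in order to classify knots. A {\em rack} is a set with binary operations $*$ and $*^{-1}$ such that, for each $y$, the maps $x\mapsto x*y$ and $x\mapsto x*^{-1}y$ are mutually inverse automorphisms. It is a {\em quandle} if $x*x=x$ for all $x$, and an {\em $n$-quandle} if in addition these automorphisms have order dividing $n$. We write $\FQ(X)$ and $\FR(X)$ for the free quandle and the free rack on $X$, and $\FQ_k$ for the free quandle of rank $k$.

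\begin{thmIntro}\label{Main}
If $X\subseteq Y$ and $|X|\geq 2$, then the inclusions $\FQ(X)\subseteq\FQ(Y)$ and $\FR(X)\subseteq \FR(Y)$ are elementary. For each $n\geq 2$, all free $n$-quandles of rank at least $2$ (at least $3$ when $n=2$) are elementarily equivalent.
\end{thmIntro}

The bounds on the rank are sharp. Let $T_{fq}$ be the common theory of the free quandles of rank at least two.

\begin{thmIntro}\label{Stable}
The theory $T_{fq}$ is decidable and stable. It is not superstable, and it has the dimensional order property.
\end{thmIntro}

The quandle $\FQ_k$ is the fundamental quandle of the unlink with $k$ components, so one may ask which other links give models of $T_{fq}$. Let $L_k$ consist of $2k$ fibres of the Hopf fibration of $S^3$, with the orientation of $k$ of them reversed.

\begin{thmIntro}\label{Links}
The fundamental quandle of an oriented link $L\subset S^3$ is a model of $T_{fq}$ if and only if $L$ is an unlink with at least two components or, up to mirror image, $L=L_k$ for some $k\geq 2$. The quandles of these links $L_k$ are finitely generated, not free, and pairwise nonisomorphic.
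\end{thmIntro}

Earlier work on the logic of quandles includes the unsolvability of the word problem \cite{BM} and the Borel completeness of isomorphism \cite{BTM}. Varieties whose free algebras behave like free groups are studied axiomatically in \cite{HPQ}. We know of no previous treatment of the elementary theory of finitely generated free quandles. Our proofs are short because they take the deep theorems on groups, listed below, as black boxes. We do not classify all finitely generated models of $T_{fq}$.

The quandle $\FQ_k$ is a union of $k$ conjugacy classes in a free group. The formula defining it depends on $k$, and the group can count these classes. So the elementary equivalence of two free groups does not by itself compare $\FQ_2$ with $\FQ_3$. Instead we keep the formula fixed and enlarge the group. The rank of the quandle then jumps to infinity, whatever $k$ was. For a subset $X$ of a group $G$, let $X^G$ be the set of conjugates of elements of $X$, viewed as a quandle under $x*y=x^y=y^{-1}xy$.

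\begin{lemIntro}\label{Key}
Let $F$ be the free group on $X$ and let $K$ be any group. Then $X^{F*K}$ is a free quandle, with basis the pairwise distinct elements $x^t$ for $x\in X$, $t\in K$.
\end{lemIntro}

Section \ref{Conj} contains the proofs of Lemma \ref{Key} and Theorem \ref{Main}, and two applications. Theorem \ref{Stable} is proved in Section \ref{Stab}, and Theorem \ref{Links} in Section \ref{Surf}.

We end the introduction with the results that we quote. The free group on $X$ is $F(X)$, and $C(g)$ is the centralizer of $g$. For a quandle $Q$, the maps $x\mapsto x*y$ generate a group $\Inn(Q)$. Its orbits are the {\em orbits} of $Q$, and $Q$ is {\em connected} if it has just one.

\begin{fact}[\cite{Joyce,FR}]\label{Models}\
\begin{itemize}
\item[(i)] $\FQ(X)=X^{F(X)}$.
\item[(ii)] $\FR(X)=X\times F(X)$, with $(x,g)*(y,h)=(x,gy^h)$.
\item[(iii)] The free $n$-quandle on $X$ is $X^G$, where $G=\langle X\mid x^n=1,\ x\in X\rangle$.
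\end{itemize}
\end{fact}

Note that each $u\in\FQ(X)$ has exponent sum $1$ in $F(X)$, and that $C(u)=\langle u\rangle$.

\begin{fact}\label{Groups}
Let $F$ be a nonabelian free group of finite rank.
\begin{itemize}
\item[(i)] $F\preceq F*K$ for every free group $K$.
\item[(ii)] The theory of $F$, with constants for a basis, is decidable and stable.
\item[(iii)] Every proper subgroup of $F$ which is definable with parameters is cyclic.
\item[(iv)] If $e,e'$ are distinct members of a basis of $F$, then $C(e)$ and $C(e')$ are orthogonal. That is, in a saturated elementary extension, any element of $C(e)$ is independent from any element of $C(e')$ over any model containing $e,e'$.
\item[(v)] If $A,B$ are nontrivial groups, not both of order $2$, then $A*B\equiv A*B*\Z$.
\end{itemize}
\end{fact}

Part (i) is in \cite{Sela6,KM}; the case of infinite rank follows by taking unions. In (ii), decidability is from \cite{KM} and stability from \cite{Sela8}. For (iii) see \cite{KMdef,PPST}. Part (iv) is Lemma 1 of Pillay and Sklinos \cite{PS}, which builds on \cite{BS}. Part (v) is Theorem 7.2 of \cite{Sela10}, and is needed only for $n$-quandles.

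\section{Conjugacy classes, and the proof of the main theorem}\label{Conj}

\begin{remark}\label{Transfer}
Let $X$ be a finite subset of a group $G$. The set $X^G$ is defined by $\exists g\bigvee_{x\in X}v=x^g$. Relativizing quantifiers to this formula turns each quandle formula $\varphi$ into a group formula $\varphi^X$ with parameters $X$, and the translation does not depend on $G$. Hence $G\preceq G'$ implies $X^G\preceq X^{G'}$. The same applies to the rack $X\times G$ with the operation of Fact \ref{Models}(ii).
\end{remark}

\begin{proof}[Proof of Lemma \ref{Key}]
Let $N$ be the kernel of the retraction $F*K\to K$. It is the free product of the subgroups $F^t$, $t\in K$, so it is the free group on the pairwise distinct elements $x^t$. Call this basis $X'$. Every $g\in F*K$ is uniquely of the form $t\nu$ with $t\in K$ and $\nu\in N$, and $x^g=(x^t)^\nu$. Therefore $X^{F*K}=(X')^N=\FQ(X')$.
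\end{proof}

\begin{remark}\label{Variants}
In the same notation, $(x,t\nu)\mapsto(x^t,\nu)$ is a bijection from $X\times(F*K)$ to $X'\times N=\FR(X')$. It is an isomorphism of racks, since $y^{s\mu}=(y^s)^\mu\in N$ for $y\in X$, $s\in K$, $\mu\in N$, and it is the identity on $\FR(X)$.

Similarly, replace $F$ by $G=\langle X\mid x^n=1,\ x\in X\rangle$. Then $N$ is the free product of the cyclic groups $\langle x^t\rangle$ of order $n$, so $X^{G*K}$ is the free $n$-quandle on $X'$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix an infinite cardinal $\kappa\geq|Y|$, a set $Z\supseteq Y$ with $|Z\setminus Y|=\kappa$, and a free group $K$ of rank $\kappa$. Let $X_0\subseteq Y$ be finite with $|X_0|\geq2$. By Fact \ref{Groups}(i) and Remark \ref{Transfer},
$$\FQ(X_0)\preceq X_0^{F(X_0)*K}.$$
By Lemma \ref{Key}, the right hand side is free on $X_0$ together with $\kappa$ further elements, so it is isomorphic to $\FQ(Z)$ over $\FQ(X_0)$. Thus $\FQ(X_0)\preceq\FQ(Z)$.

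Both $\FQ(X)$ and $\FQ(Y)$ are directed unions of such $\FQ(X_0)$, so both are elementary in $\FQ(Z)$. It follows that $\FQ(X)\preceq\FQ(Y)$. By Remark \ref{Variants} the same argument works for racks.

For $n$-quandles, let $X=\{x_1,\dots,x_k\}$ with $k\geq2$ and $(n,k)\neq(2,2)$, and let $G$ be as in Fact \ref{Models}(iii). Fact \ref{Groups}(v) gives $G\equiv G*\Z$, but without parameters, so we must eliminate $X$. Let $\theta(z_1,\dots,z_k)$ say that each $z_i$ has order $n$ and that, for $i\neq j$, no nontrivial power of $z_i$ is conjugate to a power of $z_j$. The tuple $(x_1,\dots,x_k)$ satisfies $\theta$.

Let $\Gamma$ be $G$ or $G*\Z$, and suppose $\Gamma\models\theta(\bar z)$. Torsion elements of a free product are conjugate into factors. So the $z_i$ are conjugate to generators of the $k$ different factors $\langle x_j\rangle$, and some automorphism of $\Gamma$ carries $X^\Gamma$ onto $\{z_1,\dots,z_k\}^\Gamma$. Hence for each quandle sentence $\varphi$,
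$$X^\Gamma\models\varphi\quad\Longleftrightarrow\quad\Gamma\models\exists\bar z\,\big(\theta(\bar z)\wedge\varphi^{\bar z}\big).$$
So $X^G\equiv X^{G*\Z}$, and the latter is the free $n$-quandle of rank $\aleph_0$. In any variety the free algebras of infinite rank are elementarily equivalent, and this finishes the proof.
\end{proof}

\begin{remark}
The bounds cannot be lowered. In each of these varieties, $x*y$ is independent of $y$ in the free algebra of rank $1$, but not in those of higher rank. The free $2$-quandle of rank $2$ is $\Z$ with $x*y=2y-x$. It satisfies $(x*y)*(z*w)=(x*z)*(y*w)$, which fails for four free generators.
\end{remark}

The first application is the analogue of Malcev's problem on definable subgroups. In particular, the orbits of $\FQ_k$ are not definable.

\begin{corollary}
Let $2\leq|X|<\infty$. A subquandle of $\FQ(X)$ which is definable with parameters and has more than one element is equal to $\FQ(X)$.
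\end{corollary}

\begin{proof}
Let $\psi(v)$ define such a subquandle $A$, and put $F=F(X)$. The definable subgroup $\{g\in F: A^g=A\}$ contains $A$. Distinct elements of $\FQ(X)$ do not commute, so by Fact \ref{Groups}(iii) this subgroup is $F$. Thus $A=X_0^F$ for a nonempty $X_0\subseteq X$.

By Fact \ref{Groups}(i), $\psi$ defines $X_0^{F*\langle t\rangle}$ in $X^{F*\langle t\rangle}$. Suppose $x\in X_0$ and $y\in X\setminus X_0$. Then $x^t$ satisfies $\psi$ and $y^t$ does not. But by Lemma \ref{Key} there is a quandle automorphism which fixes $\FQ(X)$ pointwise and exchanges $x^t$ and $y^t$. So $X_0=X$.
\end{proof}

\begin{corollary}
The theory $T_{fq}$ has a countable connected model.
\end{corollary}

\begin{proof}
Let $\Sigma(u,v)$ consist of all formulas
$$\forall z_1\dots z_r\quad v\neq(\cdots(u*^{\varepsilon_1}z_1)\cdots)*^{\varepsilon_r}z_r\qquad(r\geq0,\ \varepsilon_i=\pm1).$$
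It says that $u$ and $v$ lie in different orbits. By the omitting types theorem it is enough to show that every formula $\varphi(u,v)$ consistent with $T_{fq}$ is satisfied by two elements in the same orbit of $\FQ(X)$, where $X=\{a,b\}$.

Put $F=F(X)$, and choose terms $s,s'$ with $\FQ(X)\models\varphi(s(a,b),s'(a,b))$. By Lemma \ref{Key}, the elementary extension $X^{F*\langle t\rangle}$ has an automorphism fixing $a$ and sending $b$ to $a^t$. So the sentence $\exists g\,\varphi^X(s(a,a^g),s'(a,a^g))$ holds in $F*\langle t\rangle$, and hence in $F$. For a witness $g\in F$, both $s(a,a^g)$ and $s'(a,a^g)$ are conjugate to $a$ in $F$, so they lie in the same orbit.
\end{proof}

\section{Stability}\label{Stab}

We use standard stability theory, as in Chapter 1 of \cite{Pillay}.

\begin{proposition}\label{Basic}
The theory $T_{fq}$ is decidable and stable, and is not superstable.
\end{proposition}

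\begin{proof}
Decidability and stability follow from Fact \ref{Groups}(ii) and the effective translation in Remark \ref{Transfer}. (The same is true for free racks.)

Let $X$ have infinite cardinality $\kappa$, and let $Q=\FQ(X)$, a model of $T_{fq}$. For $c\in X$ put $f_c(u)=c*u$. If $f_c(u)=f_c(v)$, then $vu^{-1}$ lies in $\langle c\rangle$ and has exponent sum $0$, so $u=v$. Thus $f_c$ is injective. For distinct $c\in X$ the images of the $f_c$ lie in distinct conjugacy classes.

For $\eta\in X^\omega$, the nonempty $X$-definable sets $f_{\eta(0)}\circ\dots\circ f_{\eta(m)}(Q)$ decrease with $m$, and for distinct $\eta$ they are eventually disjoint. So there are at least $\kappa^{\aleph_0}$ types over $X$. As $\kappa$ was arbitrary, $T_{fq}$ is not superstable.
\end{proof}

For a countable, stable, nonsuperstable theory, the $a$-models are the $\aleph_1$-saturated models.

\begin{definition}
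A stable theory has the {\em dimensional order property} if there are $a$-models $M_1,M_2$, independent over a common $a$-submodel $M_0$, a model $M_3$ which is $a$-prime over $M_1\cup M_2$, and a nonalgebraic type over $M_3$ orthogonal to both $M_1$ and $M_2$.
\end{definition}

Centralizers are not available as subsets of the quandle, so we need a substitute. For elements $a,b$ of a model of $T_{fq}$, let
$$D(a,b)=\{(u,v):\ \forall z\ (z*u)*v=(z*a)*b\}.$$
Let $\bar G$ be a sufficiently saturated elementary extension of $F(x,y,w)$. We take $\bar Q=\{x,y,w\}^{\bar G}$ as the saturated model of $T_{fq}$.

\begin{proposition}\label{Orth}
The set $D(x,y)$ is infinite. In $\bar Q$, every stationary type concentrated on $D(x,y)$ is orthogonal to every stationary type concentrated on $D(x,w)$ or on $D(w,y)$.
\end{proposition}

\begin{proof}
{\em Claim.} $D(x,y)$ consists of the pairs $(x^g,y^g)$ and $(y^g,x^{yg})$ with $g\in C(xy)$.

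\smallskip\noindent{\em Proof of the Claim.} Since $C(x)\cap C(y)=1$, a pair $(u,v)\in\bar Q^2$ lies in $D(x,y)$ exactly when $uv=xy$. So the listed pairs lie in $D(x,y)$.

Conversely, if $u,v\in\bar Q$ and $uv=xy$, then $u,v$ are conjugate to $x,y$ in some order. This first order statement holds in $F(x,y,w)$ by abelianization, and so holds in $\bar G$. In $F(x,y)$, Artin's characterization of braid automorphisms \cite{Artin} says that any pair conjugate to $x,y$ in some order and with product $xy$ is $(\sigma^j(x),\sigma^j(y))$ for some $j\in\Z$, where $\sigma(x)=y$ and $\sigma(y)=x^y$. Since $\sigma^2$ is conjugation by $xy$, such a pair has one of the two listed forms. This conclusion is again first order, so it transfers from $F(x,y)$ to $\bar G$. The Claim is proved.

\smallskip
In particular $D=D(x,y)$ is infinite. Let $D'$ be $D(x,w)$ or $D(w,y)$, and accordingly let $e'$ be $xw$ or $wy$. The Claim applies also to $D'$, and in both cases $\{xy,e'\}$ is part of a basis of $F(x,y,w)$.

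Work first in the group, over a small model $N$ containing $x,y,w$. By the Claim, each $d\in D$ is definable over $N$ and an element of $C(xy)$, and each $d'\in D'$ is definable over $N$ and an element of $C(e')$. By Fact \ref{Groups}(iv), $d$ and $d'$ are independent over $N$. So $\tp(d/N)\cup\tp(d'/N)$ determines $\tp(dd'/N)$. By compactness, every subset $R\subseteq D\times D'$ definable with parameters in $\bar G$ is a finite union of rectangles. In particular it has only finitely many distinct fibres $R_d=\{d':(d,d')\in R\}$.

Now work in the quandle. Let $M\preceq\bar Q$ be small and contain $x,y,w$, and let $R\subseteq D\times D'$ be definable over $M$. Equality of fibres is an $M$-definable equivalence relation $\sim$ on $D$ with finitely many classes. These have representatives $d_1,\dots,d_r$ in $M$, and
$$R(d,d')\ \Longleftrightarrow\ \bigvee_i\big(d\sim d_i\wedge R(d_i,d')\big).$$
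Hence in the quandle too, $\tp(d/M)\cup\tp(d'/M)$ determines $\tp(dd'/M)$. As this holds for every such $M$, orthogonality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Stable}]
By Proposition \ref{Basic}, only the dimensional order property remains. We deduce it from orthogonality by the usual argument, as in \cite[Section 2]{PS}.

Let $I$ be the basis of an elementary copy in $\bar Q$ of the free quandle of rank $\aleph_0$. It is an indiscernible set, and by Theorem \ref{Main} any three distinct members have the same type as $(x,y,w)$. Let $M_0\supseteq I$ be an $a$-model, let $q$ be the average type of $I$ over $M_0$, and let $a,b$ be independent realizations of $q$. A Morley sequence in $q$ continues $I$ indiscernibly, so any three independent realizations of $q$ have the type of $(x,y,w)$.

Take $M_1$ and $M_2$ to be $a$-prime over $M_0a$ and $M_0b$. By domination they are independent over $M_0$. Let $M_3$ be $a$-prime over $M_1\cup M_2$, and let $p$ be a nonalgebraic type over $M_3$ concentrated on $D(a,b)$.

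Choose an automorphism $\alpha$ fixing $M_1$ pointwise, with $\alpha(M_3)$ independent from $M_3$ over $M_1$. To see that $p$ is orthogonal to $M_1$ it suffices to see that it is orthogonal to $\alpha(p)$. By transitivity of independence, $a,b,\alpha(b)$ are independent realizations of $q$. As $\alpha(p)$ is concentrated on $D(a,\alpha(b))$, Proposition \ref{Orth} applies. The case $D(w,y)$ of that proposition shows in the same way that $p$ is orthogonal to $M_2$.
\end{proof}

\section{Surfaces and links}\label{Surf}

We need Sela's theorem on towers \cite{Sela7}. The following is a special case of the formulation in \cite[Theorem 2.1]{GLS}.

\begin{fact}\label{Floor}
Let $A\leq B$ be nonabelian torsion-free hyperbolic groups. Then $A\preceq B$ in each of the following cases.
\begin{itemize}
\item[(i)] $B$ is the free product of $A$ with a finitely generated free group.
\item[(ii)] $B$ is the fundamental group of a space obtained from a connected complex with fundamental group $A$ by attaching a compact connected surface $P$, with $\chi(P)\leq-2$, along all its boundary components to homotopically nontrivial loops; and there is a retraction $B\to A$ under which $\pi_1(P)$ has nonabelian image.
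\end{itemize}
\end{fact}

Fix $k\geq2$, and let $P$ be an oriented sphere with $2k$ holes, so that $\chi(P)=2-2k\leq-2$. Write
$$G=\pi_1(P)=\langle x_1,\dots,x_k,y_1,\dots,y_k\mid x_1\cdots x_k=y_1\cdots y_k\rangle.$$
The $x_i$ represent $k$ boundary curves with the boundary orientation, and the $y_i$ represent the others with the opposite orientation. Any $2k-1$ of these generators form a free basis of $G$, and the $2k$ generators have distinct images in the abelianization.

\begin{definition}
Let $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$. We set $H_k=(X\cup Y)^G$.
\end{definition}

\begin{proposition}\label{Hk}
The quandle $H_k$ is a finitely generated model of $T_{fq}$. It has $2k$ orbits and is not free.
\end{proposition}

\begin{proof}
Since $X\cup Y$ generates $G$, it generates $H_k$, and the orbits are the $2k$ conjugacy classes. Also $\Inn(H_k)\cong G$ is free of rank $2k-1$. A free quandle with $2k$ orbits has a free inner automorphism group of rank $2k$, so $H_k$ is not free.

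Glue the $x_i$-boundary of $P$ to its $y_i$-boundary, for each $i$. This gives a closed orientable surface of genus $k$, with fundamental group
$$S=\langle G,u_1,\dots,u_k\mid y_i=x_i^{u_i}\rangle.$$
We compare both $H_k$ and $\FQ_k$ with $X^S$.

\medskip\noindent{\em Claim 1.} $H_k\preceq X^S$.

\smallskip\noindent{\em Proof of Claim 1.} Let $S_0$ be the kernel of the map $S\to\Z/2\Z$ which kills $G$ and is nontrivial on every $u_i$. For each $i$ we have $S=S_0\cup u_iS_0$, so $x_i^S=x_i^{S_0}\cup y_i^{S_0}$. Hence $X^S=(X\cup Y)^{S_0}$.

The double cover corresponding to $S_0$ consists of $P$ and a second copy $P'$, with the $x_i$-boundary of each glued to the $y_i$-boundary of the other. Using primes for the second copy,
$$S_0=\langle G,G',s_i,t_i\mid x_i'=y_i^{s_i},\ y_i'=x_i^{t_i},\ s_1=1\rangle.$$
Sending $x_i'$ to $y_i$, $y_i'$ to $x_i$, and all $s_i,t_i$ to $1$ defines a retraction $S_0\to G$ which maps $G'$ onto $G$. So $G\preceq S_0$ by Fact \ref{Floor}(ii), and Remark \ref{Transfer} gives the claim.

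\medskip\noindent{\em Claim 2.} $X^S\equiv\FQ_k$.

\smallskip\noindent{\em Proof of Claim 2.} We use the device from \cite{GLS} of adding a free factor in order to obtain a tower. Let $A=F(a_1,\dots,a_k)$ be the fundamental group of a rose. Attach $P$ to the rose, gluing both the $x_i$-boundary and the $y_i$-boundary to the petal $a_i$. The resulting group is
$$B=\langle A,G,s_i,t_i\mid x_i=a_i^{s_i},\ y_i=a_i^{t_i},\ s_1=1\rangle.$$
Eliminating the $a_i$ and putting $u_i=s_i^{-1}t_i$, we find $B=S*F(s_2,\dots,s_k)$. So $B$ is torsion-free hyperbolic, and $S\preceq B$ by Fact \ref{Floor}(i).

Sending $x_i,y_i$ to $a_i$ and all $s_i,t_i$ to $1$ defines a retraction $B\to A$ which maps $G$ onto $A$. So $A\preceq B$ by Fact \ref{Floor}(ii). As $a_i$ is conjugate to $x_i$ in $B$, Remark \ref{Transfer} gives
$$X^S\preceq X^B=\{a_1,\dots,a_k\}^B\succeq\FQ_k.$$
This proves Claim 2 and the proposition.
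\end{proof}

Let $L=K_1\cup\dots\cup K_r$ be an oriented link, with exterior $E$, boundary tori $T_j$, and group $\pi=\pi_1(E)$. Choose base paths to the $T_j$. Let $P_j$ be the image of $\pi_1(T_j)$ in $\pi$, and let $m_j\in P_j$ be the meridian. The fundamental quandle has the following description \cite{Joyce,FR}:
$$Q(L)=\bigsqcup_j P_j\backslash\pi,\qquad P_ig*P_jh=P_i\,g\,m_j^h.$$

\begin{remark}\label{Central}
The conjugates of the meridians generate $\pi$, so $\Inn(Q(L))$ is the image of $\pi$ acting by right multiplication. The kernel of this action is central. Indeed, an element of the kernel lies in every conjugate of every $P_j$, so it commutes with every conjugate of every $m_j$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Links}]
The quandle of the unlink with $r$ components is $\FQ_r$. For $L=L_k$ we have $E\cong P\times S^1$, and projection to $P$ gives a surjection $g\mapsto\bar g$ from $\pi$ to $G$. By the choice of orientations, we can choose base paths so that the $\bar m_j$ are $x_1,\dots,x_k,y_1,\dots,y_k$. The group $P_j$ is the full preimage of $\langle\bar m_j\rangle=C_G(\bar m_j)$, and the $\bar m_j$ are pairwise nonconjugate. So $P_jg\mapsto\bar m_j^{\,\bar g}$ is an isomorphism $Q(L_k)\to H_k$. The same argument applies to the mirror image. Proposition \ref{Hk} now gives the ``if'' direction and the last sentence of the theorem.

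For the converse, suppose $Q(L)\models T_{fq}$. Given a word $W=z_1^{\varepsilon_1}\cdots z_l^{\varepsilon_l}$ with $\varepsilon_i=\pm1$, and values of the $z_i$ in a quandle, let $W$ act by
$$u\mapsto(\cdots(u*^{\varepsilon_1}z_1)\cdots)*^{\varepsilon_l}z_l.$$
In $\FQ_2$ this is conjugation by the value of $W$ in the free group. So the following hold in $\FQ_2$.
\begin{itemize}
\item[(a)] If $\sum\varepsilon_i=0$ and $W$ fixes one point, then it fixes all points.
\item[(b)] If $n\geq1$ and $W^n$ fixes all points, then so does $W$.
\item[(c)] For some $z_1,z_2$, the words $z_1z_2$ and $z_2z_1$ act differently.
\end{itemize}
For (a), recall that $C(u)=\langle u\rangle$ and that $u$ has exponent sum $1$. For (b), the free group is torsion-free and has trivial centre. For fixed $W$ and $n$ these are first order sentences, so they hold in $Q(L)$. By (b), $\Inn(Q(L))$ is torsion-free. By (c), $\pi$ is nonabelian.

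Let $\epsilon:\pi\to\Z$ send every meridian to $1$. On each $T_j$ choose a simple closed curve $\lambda_j$ which meets the meridian once and has $\epsilon(\lambda_j)=0$. Its class in $\pi$ fixes the point $P_j$ of $Q(L)$. By (a) it acts trivially, so by Remark \ref{Central} it is central in $\pi$.

Suppose first that every $\lambda_j$ is trivial in $\pi$. By Dehn's lemma each $K_j$ bounds a disc disjoint from the other components, so it is an unknot split from them. Thus $L$ is an unlink. It has at least two components because $\pi$ is nonabelian.

Otherwise $\pi$ has nontrivial centre. It is then not a nontrivial free product, so $L$ is nonsplit and $E$ is irreducible. As $E$ is not a solid torus, its boundary is incompressible. By a theorem of Waldhausen \cite{Wald}, an orientable Haken manifold whose group has nontrivial centre is Seifert fibred over an orientable base. Fix such a fibration of $E$, and let $h$ be the class of a regular fibre. Then $h$ is central, and $\pi/\langle h\rangle$ is a free product of cyclic groups, with a nontrivial finite factor for each singular fibre. This quotient is not cyclic, since $\pi$ is nonabelian, so it has trivial centre. Hence the centre of $\pi$ is $\langle h\rangle$.

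Thus $\lambda_j$ is a power of $h$ in $P_j\cong\Z^2$. Being primitive, it equals $h^{\pm1}$. So $h$ acts trivially on $Q(L)$, and $\Inn(Q(L))=\pi/\langle h\rangle$ by Remark \ref{Central}. This group is torsion-free, so $E$ has no singular fibres. Moreover the fibres on $T_j$ meet the meridian once, so the fibration extends to $S^3$ with each $K_j$ as a regular fibre.

We have now written $S^3$ as an oriented circle bundle over a closed surface. The base must be $S^2$ and the Euler number $\pm1$, so this is the Hopf fibration or its mirror image. Any two of its fibres have the same linking number $\pm1$. Since $\epsilon(h)=0$, exactly half of the components of $L$ are oriented as fibres. So $L=L_k$ up to mirror image, and $k\geq2$ because the group of the Hopf link is abelian.
\end{proof}

\end{document}
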